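\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gm}[2]{\{\,#1 \mid #2\,\}}

\begin{document}

\title{Mis\`ere Canonical Forms by a Mirror Strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Siegel's theorem that every partizan game has a unique mis\`ere canonical form. To each game $H$ we attach an explicit game $H^\dagger$ such that, for all $G$ below a prescribed birthday, $G \geq H$ exactly when Left wins $G + H^\dagger$ moving second.

The recursive comparison test can be read off from the first two moves of this sum. Existence and uniqueness of canonical forms then follow as in normal play.
\end{abstract}

\section{Introduction}

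Normal-play games are easy to compare because one sum settles the question: $G \geq H$ just when Left wins $G - H$ moving second. Conway's theory of canonical forms~\cite{conway} rests on this fact, and the fact rests on the mirror strategy in $H - H$. In mis\`ere play that strategy loses.

Nevertheless, Mesdal and Ottaway~\cite{mesdal} found that mis\`ere games can be simplified by domination and reversibility, and Siegel~\cite{siegel} proved that these simplifications lead to a unique form. His proof introduces adjoints, converts distinguishing games of one kind into another, and then assembles families of distinguishing games in order to characterize an auxiliary relation, \emph{downlinking}. The textbook account~\cite[Section~V.6]{book} and the generalization by Larsson, Nowakowski and Santos~\cite{absolute} also go through downlinking.

In this paper we repair the mirror strategy instead. Three fixed games, inserted as extra options in the tree of $-H$, turn it into a game $H^\dagger$ against which mirroring wins, and which tests for $G \geq H$ just as $-H$ does in normal play. This one construction replaces all three of the steps above. We obtain Siegel's theorem in full, including existence, uniqueness and the algorithms, and we assume no earlier results. Section~\ref{sec:other} compares the proofs and records the ideas we have borrowed.

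\section{The Mis\`ere Order}

All games are finite and loopfree. The \emph{birthday} of a game is the height of its game tree, and its \emph{followers} are the positions in that tree, the root included. A game without Left options is a \emph{Left end}, and one without Right options is a \emph{Right end}. We write $\overline{G}$, in place of $-G$, for $G$ with the roles of the players exchanged throughout.

A player who is unable to move wins. Thus Left wins $G$ moving first iff $G$ is a Left end or she wins some $G^L$ moving second. She wins $G$ moving second iff $G$ is not a Right end and she wins every $G^R$ moving first.

As usual, $G \geq H$ means that for every game $X$ and either choice of starting player,
\[
\textrm{if Left wins } H + X, \textrm{ then she wins } G + X.
\]
This relation is reflexive and transitive, and exchanging the players reverses it. We write $G = H$ when $G \geq H$ and $H \geq G$. Two abbreviations will be convenient.

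\begin{definition}
Write $G \rhd H$ if some $G^L \geq H$, or $G \geq$ some $H^R$. Say that the pair $(G,H)$ satisfies the \emph{proviso} if both of the following hold:
\begin{enumerate}
\item[(i)] $G$ is a Left end whenever $H$ is;
\item[(ii)] $H$ is a Right end whenever $G$ is.
\end{enumerate}
\end{definition}

By reflexivity, we always have $G \rhd G^L$ and $G^R \rhd G$.

\section{Ends and Probes}

Fix an integer $n \geq 1$, and call a game \emph{small} if its birthday is less than $n$. Options of small games are small. We also write $n$ for the game in which Left has $n$ successive moves and Right has none; that is, $0$ has no options and $k+1$ is $\gm{k}{\cdot}$, where the dot stands for an empty set. Put
\[
A = \gm{\cdot}{n}, \qquad B = \gm{\overline{A}}{n}.
\]
The game $n$ is a fatal handicap for Left, and $A$ and $B$ use it to detect ends.

\begin{lemma}
\label{lem:ends}
Let $G$ be small.
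\begin{enumerate}
\item[(a)] Left loses $G + n$, whoever starts.
\item[(b)] Left wins $G + A$ moving first iff $G$ is a Left end.
\item[(c)] Left wins $G + B$ moving first iff $G$ is not a Right end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Right can make at most $n-1$ moves in all, while Left has a move on each of her first $n$ turns. So Right runs out first.

(b) If $G$ is a Left end, then so is $G + A$. Otherwise Left has to move to some $G^L + A$, and Right wins by replying to $G^L + n$.

(c) A move to $G^L + B$ loses to the same reply, so everything depends on Left's move to $G + \overline{A}$. By (b) with the players exchanged, that move loses iff $G$ is a Right end.
\end{proof}

\begin{definition}
The \emph{probe} of a small game $H$ is defined recursively by
\[
H^\dagger = \gm{(H^R)^\dagger,\ n}{(H^L)^\dagger,\ [A],\ [B]},
\]
where $A$ is included iff $H$ is a Left end, and $B$ is included iff $H$ is not a Right end.
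\end{definition}

The effect of the extra options is that $G + H^\dagger$ plays like the \emph{normal-play} difference $G - H$, except that Right, on his turn, may claim a win if the proviso fails.

\begin{proposition}
\label{prop:play}
Let $G$ and $H$ be small.
\begin{enumerate}
\item[(a)] Left wins $G + H^\dagger$ moving first iff she wins some $G^L + H^\dagger$ or some $G + (H^R)^\dagger$ moving second.
\item[(b)] Left wins $G + H^\dagger$ moving second iff $(G,H)$ satisfies the proviso and she wins every $G^R + H^\dagger$ and every $G + (H^L)^\dagger$ moving first.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum is not an end for either player, since $H^\dagger$ offers Left the option $n$, and offers Right either $A$ or some $(H^L)^\dagger$. Now apply Lemma~\ref{lem:ends} to the extra options. Left's move to $G + n$ always loses. Right's move to $G + A$ is available and winning iff part (i) of the proviso fails, and his move to $G + B$ is available and winning iff part (ii) fails.
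\end{proof}

\begin{theorem}[Comparison Theorem]
\label{thm:compare}
For small $G$ and $H$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G \geq H$.
\item[(2)] Left wins $G + H^\dagger$ moving second.
\item[(3)] $(G,H)$ satisfies the proviso, $G \rhd H^L$ for every $H^L$, and $G^R \rhd H$ for every~$G^R$.
\end{enumerate}
Since $n$ is arbitrary, (1) and (3) are equivalent for all games $G$ and $H$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By the definition of $\geq$, it is enough that Left wins $H + H^\dagger$ moving second. The pair $(H,H)$ satisfies the proviso, so by Proposition~\ref{prop:play}(b) she need only answer the moves to $H^R + H^\dagger$ and $H + (H^L)^\dagger$. She mirrors them, reaching $H^R + (H^R)^\dagger$ or $H^L + (H^L)^\dagger$, and wins by induction on $H$.

\smallskip
(3) $\Rightarrow$ (1). We check the definition of $G \geq H$ by induction on $X$. Suppose Left wins $H + X$ moving first. If $H + X$ is a Left end, then so is $G + X$, by the proviso. If she has a winning move to $H + X^L$, then her move to $G + X^L$ wins by induction. Otherwise she has a winning move to some $H^L + X$, and we use $G \rhd H^L$. If some $G^L \geq H^L$, then her move to $G^L + X$ wins. If $G \geq$ some $H^{LR}$, then she wins $G + X$ moving first because she wins $H^{LR} + X$ moving first.

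When Right starts, we must show that if he wins $G + X$, then he wins $H + X$. This is the same argument with Left and Right exchanged and with $G$ and $H$ exchanged, which leaves (3) unchanged.

\smallskip
(2) $\Rightarrow$ (3). We use induction on the sum of the birthdays of $G$ and $H$. Proposition~\ref{prop:play}(b) gives the proviso. Applying part (b) and then part (a), we also find that Left, moving second, wins
\[
\begin{array}{llll}
\textrm{some } G^L + (H^L)^\dagger & \textrm{or} & \textrm{some } G + (H^{LR})^\dagger, & \textrm{for each } H^L; \\[3pt]
\textrm{some } G^{RL} + H^\dagger & \textrm{or} & \textrm{some } G^R + (H^R)^\dagger, & \textrm{for each } G^R.
\end{array}
\]
Each such win is statement (2) for a simpler pair. That pair satisfies (3) by induction, and hence (1). So the first line gives $G \rhd H^L$, and the second gives $G^R \rhd H$.
\end{proof}

From here on we need only the equivalence of (1) and (3); no further sums have to be played.

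\section{Domination and Reversibility}

\begin{definition}
A Left option $G^{L_1}$ of $G$ is \emph{dominated} if $G$ has a different Left option $G^{L_2} \geq G^{L_1}$. It is \emph{reversible through $K$} if $K$ is a Right option of $G^{L_1}$ with $G \geq K$. For Right options, exchange the players and reverse the inequalities.
\end{definition}

\begin{lemma}
\label{lem:simplify}
Let $G'$ arise from $G$ by one of the following operations, or by its counterpart for Right:
\begin{enumerate}
\item[(a)] replacing an option $G^{L_1}$ by an equal game;
\item[(b)] deleting a dominated option $G^{L_1}$;
\item[(c)] replacing an option $G^{L_1}$, reversible through $K$, by all the Left options of~$K$.
\end{enumerate}
Then $G' = G$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:compare} to $(G,G')$ and $(G',G)$. Options common to both games meet the requirements automatically, and all the Right options are common. So it suffices to show that $G'$ is not a Left end, that $G' \rhd G^{L_1}$, and that $G \rhd J$ for each new Left option $J$. In cases (a) and (b), this is immediate from the definition of $\rhd$.

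In case (c), the pair $(G,K)$ satisfies condition (3). In particular $G \rhd K^L$ for every $K^L$. Also, $K$ is not a Left end, because $G$ is not; hence neither is $G'$. Finally, $(G',K)$ satisfies (3) as well: each $K^L$ is a Left option of $G'$, part (i) of the proviso is vacuous, and the other requirements carry over from $(G,K)$ because $G'$ has the same Right options as $G$. Thus $G' \geq K$, which gives $G' \rhd G^{L_1}$.
\end{proof}

\section{Canonical Forms}

Call a game \emph{canonical} if none of its followers has a dominated or reversible option.

\begin{theorem}[Canonical Form Theorem; Siegel~\cite{siegel}]
\label{thm:canonical}
~
\begin{enumerate}
\item[(a)] Let $G$ and $H$ be equal games without dominated or reversible options. Then each Left option of either game equals a Left option of the other, and the same holds for Right options.
\item[(b)] Every game equals exactly one canonical game, and that game can be computed.
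\end{enumerate}
\end{theorem}

\begin{proof}
(a) By symmetry we need only consider a Left option $H^L$. Theorem~\ref{thm:compare} gives $G \rhd H^L$. No $H^{LR}$ satisfies $H^{LR} \leq G = H$, because $H^L$ is not reversible. Hence some $G^L \geq H^L$. The same reasoning, applied to this $G^L$, gives some $H^{L'} \geq G^L \geq H^L$. As $H^L$ is not dominated, $H^{L'}$ is $H^L$ itself, and so $G^L = H^L$.

(b) By (a) and induction, equal canonical games have identical sets of options, which proves uniqueness. For existence, first replace each option of $G$, recursively, by an equal canonical game. Then perform operations (b) and (c) of Lemma~\ref{lem:simplify}, for both players, for as long as possible. Each of these shrinks the game tree, so the process stops. The options remain canonical, since any new option is a follower of an old one. The result is therefore canonical, and it equals $G$ by Lemma~\ref{lem:simplify}. Every comparison needed along the way is decided by condition (3) of Theorem~\ref{thm:compare}, which refers only to comparisons with a smaller sum of birthdays.
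\end{proof}

\section{Relationships to Other Proofs}
\label{sec:other}

The equivalence of (1) and (3) in Theorem~\ref{thm:compare} is due to Siegel~\cite[Theorems~5.3 and~5.4]{siegel}. Our proof of (3) $\Rightarrow$ (1) is the usual induction, and the deduction of Theorem~\ref{thm:canonical} is Conway's normal-play argument, which Siegel also uses. The contribution here is the probe, and with it the proof of the difficult implication (1) $\Rightarrow$ (3). Proving the comparison test first also removes the need for separate strategy arguments for domination and reversibility.

The heart of Siegel's proof is to show that if $G \rhd H$ fails, then $G$ is \emph{downlinked} to $H$: for some $T$, Left loses $G + T$ moving first and wins $H + T$ moving second. He chooses a distinguishing game for each failed inequality $G^L \not\geq H$ and $G \not\geq H^R$, adjusts each one to the required starting player~\cite[Theorem~3.4]{siegel}, and combines them with adjoints in a construction with four cases. We never need this statement, but it can be read off from Proposition~\ref{prop:play}(a) and Theorem~\ref{thm:compare}: the single game $T = H^\dagger$ works for all small $G$ at once.

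Two earlier results are close to condition (2). Siegel~\cite[Section~4]{deadending} showed that one sum with an adjoint decides the order between Left dead-ends, that is, games all of whose followers are Left ends. Larsson, Nowakowski and Santos~\cite{play} expressed comparison through their Left Provisional Game, a normal-play game on pairs $(G,H)$ in which the proviso restricts Left's moves. They deduce its correctness from the comparison theorem. The probe realizes essentially that game as an actual mis\`ere sum, to which the definition of $\geq$ applies, and this is what allows us to run the deduction in the other direction.

The separate ingredients have precedents too. Long runs of moves are a familiar handicap in mis\`ere play; see the examples in~\cite[Section~2]{absolute}. The game $A$ is a uniform version of the end detector in~\cite[Lemma~3.5]{siegel}, a lemma that extends a result of~\cite{mesdal}. Comparing games by mirroring against a dual game goes back to~\cite{conway}, and related arguments appear in the theories of Hex and Reverse Hex~\cite{selinger,hockaday}. Replacing many distinguishing tests by one is also the idea behind characteristic formulas for finite processes~\cite{graf}.

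Finally, the bound on birthdays in condition (2) cannot be removed by a better choice of probe, even for $H = 0$. Given any game $T$, take $m$ greater than its birthday. Left wins $\overline{m} + T$ moving second, by Lemma~\ref{lem:ends}(a) with the players exchanged. But $\overline{m} \not\geq 0$, since $\overline{m-1} \rhd 0$ fails.

\end{document}
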